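\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\inn}{\text{in}}
\newcommand{\out}{\text{out}}
\newcommand{\loc}{\text{loc}}

\begin{document}

\title{Pair production on the lightfront: beyond subcycle pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate exactly the lightfront Wigner function and the number of pairs created by a longitudinal electric field $E(x^+)$ which may change sign any number of times. The field may be accompanied by plane waves, a longitudinal magnetic field and transversely inhomogeneous fields, including those which make it a source-free solution of Maxwell's equations. The results follow from a single recursion, which contains Pauli blocking but no interference. The vacuum persistence probability remains local in lightfront time. The number of pairs does not: it falls below its local value whenever $E$ changes sign, and it depends on the plane wave through an effective mass.
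\end{abstract}
\maketitle

\section{Introduction}
Progress in high intensity lasers has made nonperturbative pair production \cite{Schwinger} a central topic of strong field QED \cite{Review}. Laser fields oscillate and are focussed, and there are few exact results which include either property.

A longitudinal electric field depending on lightfront time $x^+$ is unusual in being solvable for an arbitrary profile. Tomaras, Tsamis and Woodard found the pair creation probability in such a field \cite{TTW1,TTW2}, and Soussa and Woodard added a constant magnetic field \cite{SW}. Hebenstreit, Ilderton and Marklund added an arbitrary plane wave and obtained the Dirac-Heisenberg-Wigner (DHW) function in closed form \cite{HIM}. These results assume that the electric field keeps one sign, and so describe at most half a cycle of a laser.

Less is known about fields which change sign. The effective action is given by the locally constant approximation \cite{FW,Ild14,ITW}, and a formal argument in \cite{Ild14} extends this to either sign of the field. The effective action, however, determines neither the spectrum nor the number of pairs \cite{Nikishov,CM}. Ilderton and Lindved studied sign changes using amplitudes, and concluded that observable pair creation requires $\int\ud x^+E\neq0$ \cite{IL}. General backgrounds have recently been treated numerically on the lightfront \cite{Torg}.

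In this paper we remove the restriction on the sign, and also the restriction to transversely homogeneous fields. Our main result is the exact DHW function (\ref{result})--(\ref{rec}), together with the occupation numbers (\ref{nout}) of those particles which the DHW function does not see. From these we obtain the number of pairs, two-sided bounds on it, and, for homogeneous fields, its full probability distribution. We also give the spectrum explicitly in a source-free field with radial polarisation. To our knowledge these results are new. The DHW function of \cite{HIM} and the known vacuum persistence probability follow as special cases.

Sect.~\ref{WigSect} defines the DHW function, and Sect.~\ref{FieldSect} describes our fields and the solutions of the Dirac equation. The results are stated and applied in Sect.~\ref{PairSect}, and we conclude in Sect.~\ref{ConcSect}. The appendices contain our conventions and the derivations, including the estimates needed to take the infinite volume limit.

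\section{The lightfront DHW function}\label{WigSect}
We write $u\equiv x^+$, $v\equiv x^-$, $\bx\equiv(x^1,x^2)$ and ${\sf x}\equiv\{v,\bx\}$. The Dirac field splits into projections $\psi_\pm=\Lambda^\pm\psi$. The lightfront version \cite{HIM} of the DHW function \cite{BGR} is, in the normalisation of Appendix~\ref{AppN},
\be\label{defn}\begin{split}
W(u;{\sf x},{\sf p})=\int\!\ud^3&{\sf y}\;e^{i{\sf p}.{\sf y}+ie\int\ud z.A}\\
\times\langle0|\big[&\psi_+(u,{\sf x}+\tfrac{\sf y}{2}),\psi_+^\dagger(u,{\sf x}-\tfrac{\sf y}{2})\big]|0\rangle\;,
\end{split}\ee
with a straight Wilson line joining the two points.

Our backgrounds do not depend on $v$, so the conjugate canonical momentum $k\equiv k_-$ is conserved. For each $k$ the commutator in (\ref{defn}) is the kernel of an operator $\hat W(u,k)$ on the space $\mathcal H$ of two-component transverse wavefunctions. The DHW function is the transverse Wigner transform of this operator, evaluated at $k=p_-+eA_-$. In the free vacuum $\hat W=\Sign(p_-)$. It is therefore natural to write
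\be\label{ndef}
\hat W=\Sign(p_-)\,(1-2\hat n)\;.
\ee
Once the fields have turned off, $\hat n$ is the one-body density matrix of electrons for $p_->0$. For $p_-<0$ it is that of positrons, with momentum $-{\sf p}$.

\section{Longitudinal and transverse fields}\label{FieldSect}
We consider the potentials
\be\label{fields}
eA_-=a(u)\;,\quad eA_+=\Phi(u,\bx)\;,\quad \bA=\bA(u,\bx)\;.
\ee
These describe all fields which are independent of $v$ and have $F_{-\perp}=0$, since the Bianchi identity then forces $F_{+-}$ to depend on $u$ alone. The longitudinal fields are $E=a'/|e|$ and $B=\partial_1A^2-\partial_2A^1$. The potentials vanish for $u<0$ and are smooth for $0\le u\le u_f$, with $a(0)=0$. The field strength vanishes for $u>u_f$. We put no other condition on $a$. For the transverse dependence we assume one of the following:
\begin{itemize}
\item[(i)] $\bA$ is at most linear, and $\Phi$ at most quadratic, in $\bx$;
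\item[(ii)] $\bA$, $\Phi$ and all their derivatives are bounded.
\end{itemize}
In case (ii) the transverse plane may be replaced by a periodic box. The fields of \cite{HIM} have $\Phi=0$, $\bA=\bA(u)$ and $a'>0$. Wavefunctions in various longitudinal fields combined with plane waves can be found in \cite{NN,BG}, and the effective action for (\ref{fields}) is discussed in \cite{Ild14}.

\subsection{Solutions of the Dirac equation}
With $\boldsymbol\pi=-i\nabla-e\bA$, define
\be\begin{split}
Q(u)&=\boldsymbol\alpha\cdot\boldsymbol\pi+m\gamma^0\;,\\
H(u)&=Q^2=m^2+\boldsymbol\pi^2-eB\Sigma^3\;\ge\;m^2\;.
\end{split}\ee
The Dirac equation is
\be\label{Dirac}\begin{split}
\sqrt2\,(i\partial_u-\Phi)\psi_+&=Q\psi_-\;,\\
\sqrt2\,(i\partial_v-a)\psi_-&=Q\psi_+\;.
\end{split}\ee
Replacing $i\partial_v\to k$ and eliminating $\psi_-$ gives
\be\label{Sch}
i\partial_u\psi_+=\Big(\Phi+\frac{H}{2w}\Big)\psi_+\;,\qquad w\equiv p_-=k-a(u)\;.
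\ee
This evolution is unitary except at the zeros of $w$, which we call crossings. For almost every $k$ there are finitely many, $u_1<\dots<u_J$, and all are simple. The signs $\sigma_j\equiv\Sign a'(u_j)$ alternate, and $\Sign w$ changes from $\sigma_j$ to $-\sigma_j$ at $u_j$. The calculation in \cite{HIM} is the case $J\le1$.

Near a crossing the solutions oscillate infinitely often. With $\lambda(u)\equiv H/2a'$, the one-sided limits
\be\label{limits}
\phi_j^<=\lim_{u\uparrow u_j}|w|^{-i\lambda}\psi_+\;,\qquad
\phi_j^>=\lim_{u\downarrow u_j}|w|^{-i\lambda}\psi_+
\ee
nevertheless exist. Solving (\ref{Sch}) between crossings defines unitary operators $U_j$ and $U(u)$ by
\be\label{Udef}
\phi_j^<=U_j\phi_{j-1}^>\;,\qquad \psi_+(u)=U(u)\phi_J^>\;,
\ee
where $\phi_0^>\equiv\psi_+(0)$ and $J$ counts the crossings before $u$.

The Dirac equation does not relate $\phi_j^>$ to $\phi_j^<$. The missing information is the value of $\psi_-$ at $v=-\infty$, as was discovered in \cite{TTW1}. We will keep track of $\psi_-$ at both ends of the $v$-axis. Each crossing then has an incoming amplitude $\eta_j^\inn$ at $v=-\infty$ and an outgoing amplitude $\eta_j^\out$ at $v=+\infty$. We show in Appendix~\ref{AppS} that
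\be\label{split}
\begin{pmatrix}\phi_j^>\\ \eta_j^\out\end{pmatrix}
=\begin{pmatrix}t_j&r_j\\ r_j&-t_j\end{pmatrix}
\begin{pmatrix}\phi_j^<\\ \eta_j^\inn\end{pmatrix}\;,
\ee
in which $t_j=\sqrt{P_j}$, $r_j=\sqrt{1-P_j}$ and
\be\label{Pdef}
P_j=e^{-\beta_jH(u_j)}\;,\qquad \beta_j=\frac{\pi}{|eE(u_j)|}\;.
\ee
The matrix in (\ref{split}) is unitary. For a single crossing in a homogeneous field, its first row is the operator mixing of \cite{TTW1,TTW2}. Together, (\ref{Udef}) and (\ref{split}) give the complete one-particle $S$-matrix of the background (\ref{fields}).

\section{Pair production}\label{PairSect}
We use the same state as \cite{TTW2,HIM}. The background is applied in the region $u>0$, $v>-L$, the Dirac field is in the free vacuum outside this region, and $L\to\infty$ at the end. Appendix~\ref{AppQ} shows that, in this limit, all incoming channels are empty and uncorrelated.

\subsection{The DHW function}
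The exact DHW function is the Wigner transform of
\be\label{result}
\hat W(u,k)=\Sign(p_-)\big[1-2\,U(u)\,n_J\,U^\dagger(u)\big]\;,
\ee
where $n_0=0$ and
\be\label{rec}
\boxed{\;n_j=t_j\,(1-\bar n_j)\,t_j\;,\qquad \bar n_j\equiv U_j\,n_{j-1}\,U_j^\dagger\;.\;}
\ee
Here $\bar n_j$ and $n_j$ are the occupation numbers just before and just after the $j$th crossing. At each crossing, particles also leave through $v=+\infty$. They are electrons if $E(u_j)>0$ and positrons if $E(u_j)<0$, and their density matrix is
\be\label{nout}
n_j^\out=P_j+r_j\,\bar n_j\,r_j\;.
\ee
These results are derived in Appendix~\ref{AppW}.

Until Sect.~\ref{TransSect} our explicit examples will be homogeneous, meaning $\Phi=0$ and $\bA=\bA(u)$. All operators then commute, the $U_j$ drop out, and (\ref{rec}) reduces to $n_j=P_j(1-n_{j-1})$. Hence
\be\label{Whom}\begin{split}
W&=\Sign(p_-)\Big[1-2\sum_{i=1}^J(-1)^{J-i}P_iP_{i+1}\cdots P_J\Big]\;,\\
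P_j&=\exp\bigg[-\pi\,\frac{m^2+\big(\bp+e\bA(u)-e\bA(u_j)\big)^2}{|eE(u_j)|}\bigg]\;.
\end{split}\ee
The $u_j$ are the times in $(0,u)$ at which $a(u_j)=p_-+a(u)$. If $E>0$ there is one such time for $-a(u)<p_-<0$, and none otherwise. Then (\ref{Whom}) is the main result of \cite{HIM}.

\subsection{From dynamics to probabilities}
Classically, $\ud v/\ud u=(m^2+\bp^2)/2p_-^2$ is positive and diverges at a crossing. A particle which is present before a crossing therefore escapes to $v=+\infty$, and it cannot return. The field can also create a pair at the crossing. One member of the pair stays behind, and the other escapes in the very state which the earlier particle would occupy. If that state is taken, creation is Pauli blocked.

For homogeneous fields this picture is exact. Fix $k$, the canonical transverse momentum and the spin, and let $X_j\in\{0,1\}$ be the number of pairs created at $u_j$. Then the $X_j$ form a Markov chain, with $X_0=0$ and
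\be\label{Markov}
\text{Prob}(X_j=1\,|\,X_{j-1})=P_j\,(1-X_{j-1})\;,
\ee
and $X_{j-1}+X_j$ particles escape at $u_j$; see Appendix~\ref{AppW}. Conditioning on the first step, the generating function $Z_1=\langle z^{X_1+\dots+X_J}\rangle$ follows from
\be\label{Z}
Z_j=(1-P_j)Z_{j+1}+zP_jZ_{j+2}\;,
\ee
with $Z_{J+1}=Z_{J+2}=1$. Different modes are independent, so (\ref{Z}) gives the full distribution of the number of pairs.

\subsection{The number of pairs}
We return to general fields, using a periodic box to make the traces finite. By (\ref{rec}) and (\ref{nout}),
\be
\Tr n_j^\out=\Tr n_j+\Tr n_{j-1}\;.
\ee
Adding the particles which reach $u=u_f$, each $\Tr n_j$ is counted once for electrons and once for positrons. The mean number of pairs in a length $V^-$ of the $v$-axis is therefore
\be\label{N}
N=V^-\!\int\!\frac{\ud k}{2\pi}\sum_{j=1}^J\Tr n_j\;.
\ee
If we replace $n_j$ by $P_j$ and use $\ud k=|eE|\,\ud u$, we obtain the local expression
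\be\label{Nloc}
N_\loc=V^-\!\int\!\ud u\,\frac{|eE|}{2\pi}\,\Tr e^{-\pi H/|eE|}\;.
\ee
When $B$ is uniform, this is the constant field rate \cite{Nikishov} integrated over spacetime. Now let $q(u)\equiv e^{-\pi m^2/|eE(u)|}$, with maximum value $q_*$. Since $H\ge m^2$ we have $0\le n_j\le P_j\le q_*$, and so
\be
0\le\Tr P_j-\Tr n_j=\Tr(P_j\bar n_j)\le q_*\Tr n_{j-1}\;.
\ee
Summing over $j$ and integrating over $k$ gives
\be\label{bounds}
\frac{N_\loc}{1+q_*}\le N\le N_\loc\;.
\ee
{\it The upper bound is attained if and only if $E$ does not change sign.} Indeed, without a sign change $J\le1$. With one, there is an interval of $k$ on which $J\ge2$, and there $\Tr(P_2U_2P_1U_2^\dagger)>0$. The bounds hold however rapidly the field varies.

The vacuum persistence probability behaves differently. We show in Appendix~\ref{AppW} that
\be\label{vac}
\ln\mathbb P_\text{vac}=V^-\!\int\!\ud u\,\frac{|eE|}{2\pi}\,\Tr\ln\big(1-e^{-\pi H/|eE|}\big)\;,
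\ee
which is local in $u$ for all our fields. This agrees with \cite{TTW2,FW,Ild14}, and confirms the formal argument of \cite{Ild14} for fields which change sign. The reason is visible in (\ref{Markov}): along the history in which no pair is created, nothing is ever blocked.

For homogeneous fields the transverse momentum integral in (\ref{N}) is Gaussian. Let $\beta_{ij}=\beta_i+\dots+\beta_j$, and let $\langle\cdot\rangle_{ij}$ denote the average over $u_i,\dots,u_j$ with weights $\beta_l/\beta_{ij}$. Completing the square in $P_i\cdots P_j$ and summing over spin, we find
\be\label{Nhom}\begin{split}
\frac{N}{V^-V^\perp}&=\frac1{4\pi^2}\int\!\ud k\sum_{i\le j}\frac{(-1)^{j-i}}{\beta_{ij}}\,e^{-\beta_{ij}M_{ij}^2}\;,\\
M_{ij}^2&=m^2+e^2\big(\langle\bA^2\rangle_{ij}-\langle\bA\rangle_{ij}^2\big)\;.
\end{split}\ee
This $M_{ij}$ has the form of Kibble's effective mass \cite{Kibble}, but with the average taken over the crossings alone. The terms $i=j$ have $M=m$ and sum to $N_\loc$. These are the only terms in a subcycle pulse, which is why the plane wave was found in \cite{HIM} not to affect the yield. In longer pulses it does.

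\subsection{Example: a single cycle}
Take, for $0\le\omega u\le2\pi$,
\be\label{pulse}
E=E_0\sin\omega u\;,\qquad e\bA=(m\xi\sin\omega u,\,0)\;.
\ee
Modes with $0<\omega k<2|e|E_0$ cross twice. At both crossings
\be\label{Ek}
|eE|=\sqrt{\omega k\,(2|e|E_0-\omega k)}\;,
\ee
while $\bA$ takes opposite values. After the pulse $p_-=k$, and the DHW function shows {\it electrons}, with spectrum $P_2(1-P_1)$. The positrons from the first half-cycle have all escaped. From (\ref{Nhom}), with $M_{12}^2=m^2(1+\xi^2\sin^2\omega u_1)$,
\be\label{Ncycle}
\frac{N}{V^-V^\perp}=\int\limits_0^{2\pi/\omega}\!\ud u\,\frac{(eE)^2}{4\pi^3}\Big[q-\tfrac14\,q^{2+2\xi^2\sin^2\omega u}\Big]\;.
\ee
At $\xi=0$ the ratio $N/N_\loc$ tends to $3/4$ in the strong field limit. Turning on the plane wave increases the yield, because it moves the first particle away from the momenta at which the second pair is created. As $\xi\to\infty$ the blocking disappears.

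There is an independent check in $1+1$ dimensions with $m=0$. The equations (\ref{Dirac}) then decouple. The field $\psi_+$ is unchanged, and since $a(u_f)=0$ it ends in its vacuum. The field $\psi_-$ acquires the phase $e^{-ia(u)V^-}$ over a length $V^-$, which shifts its Fermi level by $a'(u)V^-$. For large $V^-$ this produces $V^-\!\int\ud u\,|a'|/2\pi=2V^-a_\text{max}/2\pi$ particles, or one pair for each mode with $0<k<a_\text{max}$. Our result gives $n_1+n_2=P_1+P_2-P_1P_2\to1$, as required. The local formula would give two.

\subsection{Example: a long pulse}
Now let (\ref{pulse}) run for many cycles, with $\xi=0$. By (\ref{Ek}) all the $P_j$ of a given mode have the same value $P$, and
\be
n_j=\frac{P\,[1-(-P)^j]}{1+P}\;\longrightarrow\;\frac1{e^{\pi(m^2+\bp^2)/|eE|}+1}\;.
\ee
The spectrum relaxes geometrically to a Fermi-Dirac distribution in the squared transverse mass. The yield per cycle tends to
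\be\label{Nlong}
\frac{N}{V^-V^\perp}\to\int\limits_0^{2\pi/\omega}\!\ud u\,\frac{(eE)^2}{4\pi^3}\,\ln(1+q)\;.
\ee
In $N_\loc$ the logarithm is replaced by $q$, and in $-\ln\mathbb P_\text{vac}$ by $\text{Li}_2(q)$. The three agree at leading order in weak fields. In strong fields $N/N_\loc\to\ln2$.

\subsection{Comparison with other approaches}
In fields $E(x^0)$ the kinetic equation is non-Markovian \cite{Schmidt}, and alternating pulses produce interference fringes \cite{AD}. Markovian models use the Schwinger source term multiplied by $1-2n$ \cite{KES}. Our recursion is Markovian without approximation, and its statistical factor is $1-n$. Both differences have the same origin. One member of every pair leaves at once for $v=+\infty$, so it can neither annihilate with its partner later nor take part in interference.

The pulse (\ref{pulse}) has $\int\ud u\,E=0$, that is, no velocity memory. In Sect.~4.2 of \cite{IL} a scalar pair amplitude, built from boundary terms on surfaces of constant lightfront time, was found to vanish for such fields, and it was concluded that no observable pairs are created. This conclusion does not hold for the expectation values in the spinor theory considered here. The yield (\ref{Ncycle}) is positive, and particles are present on the surface $u=u_f$ itself. Their partners lie on the boundary $v=+\infty$, which is not a surface of constant lightfront time.

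\subsection{Transverse dependence}\label{TransSect}
In case (i) the Hamiltonian in (\ref{Sch}) is quadratic, and (\ref{rec}) becomes an exact kinetic theory for the Wigner transform $n(\bx,\bp)$ of $\hat n$. Between crossings, $n$ is constant along solutions of the Lorentz equation. At a crossing, for spin $\Sigma^3=s$,
\be\label{kin}
n\to\exp\Big[-\beta_j\big(m^2-seB+\bp^2-\tfrac14\mathcal D^2\big)\Big](1-n)\;,
\ee
where $\mathcal D_i=\partial/\partial x^i-eB\epsilon_{il}\,\partial/\partial p^l$. The two sides of the crossing are compared at equal $|p_-|\to0$, as in (\ref{limits}). For $B=0$, (\ref{kin}) says that the Pauli factor is smeared in $\bx$ with a Gaussian of variance $\beta_j/2$.

A field $E(u)$ on its own needs a current to support it. For $\bA=\bA(u)$ the only nontrivial Maxwell equation is $\nabla^2\Phi=-a''$, so the choice
\be\label{beam}
\Phi=-\tfrac14\,a''(u)\,\bx^2\;,\qquad E(0)=E(u_f)=0\;,
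\ee
gives an exact {\it source-free} solution. It has a radial electric field $-E'\bx/2\sqrt2$ and an azimuthal magnetic field of the same magnitude. It models the region near the axis of a radially polarised beam; see \cite{HI} for a related model.

The transverse motion obeys $\bx'=\bp/w$ and $\bp'=\tfrac12a''\bx-e\bA'$. Between the first two crossings, let $y$ be the solution of
\be\label{ode}
(wy')'=\tfrac12a''y
\ee
which is regular at $u_1$ with $y(u_1)=1$, and define
\be
C=\lim_{u\uparrow u_2}wy'=\frac12\int\limits_{u_1}^{u_2}\!\ud u\,a''y\;,\quad \kappa=1+\beta_1\beta_2C^2\;.
\ee
We show in Appendix~\ref{AppW} that, after the second crossing,
\be\label{nbeam}
n=e^{-\beta_2(m^2+\bp_2^2)}\Big[1-\frac1\kappa\,e^{-\beta_1(m^2+\bp_1^2/\kappa)}\Big]\;.
\ee
Here $\bp_1$ and $\bp_2$ are the transverse momenta, at $u_1$ and $u_2$, of the classical orbit through $(\bx,\bp)$, continued across $u_2$ at equal $|p_-|$. Setting $C=0$ returns the homogeneous result $P_2(1-P_1)$.

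If $C\neq0$, the second term in (\ref{nbeam}) is integrable over the whole of transverse phase space. The number of blocked pairs in the mode $k$ is then
\be\label{deficit}
\Tr(P_2\bar n_2)=\frac{q(u_1)\,q(u_2)}{2(\kappa-1)}\;.
\ee
Since $n_{j-1}\le P_{j-1}$, the same expression, evaluated for $u_{j-1}$ and $u_j$, bounds the loss at any later crossing. The loss is finite, whereas $\Tr P_2$ grows with the transverse area. The radial field has confined Pauli blocking to a tube about the axis.

Suppose that $E$ is monotonic between the two crossings. Equation (\ref{ode}) is unchanged by $(a,k)\to(-a,-k)$, so we may take $w>0$, and then $a''\ge0$. It follows from (\ref{ode}) that $y\ge1$, so that
\be
C\ge\tfrac12\big(|a'(u_1)|+|a'(u_2)|\big)\;,\qquad \kappa\ge1+\pi^2\;.
\ee
If $E$ is linear there, rescale $[u_1,u_2]$ to $\tau\in[-1,1]$. Then (\ref{ode}) is Legendre's equation with $\nu(\nu+1)=-1$, and $y$ is the Legendre function $\mathsf P_\nu(-\tau)$. Using $\int_{-1}^1\mathsf P_\nu=2\sin(\pi\nu)/[\pi\nu(\nu+1)]$, we obtain
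\be
\kappa=1+\cosh^2\frac{\sqrt3\,\pi}{2}\;,
\ee
independent of the strength and duration of the field.

\section{Conclusions}\label{ConcSect}
We have solved the problem of pair creation in a longitudinal electric field with arbitrary dependence on lightfront time, including changes of sign, in the presence of transversely inhomogeneous fields. The DHW function, the escaping particles and the number of pairs are all determined by the recursion (\ref{rec}).

Two properties of subcycle pulses do not extend to longer ones. The number of pairs is no longer given by the locally constant approximation, and it is no longer independent of an accompanying plane wave. Both properties do survive for the vacuum persistence probability. By (\ref{bounds}), the relative error of the local formula is at most $e^{-\pi m^2/|eE|_\text{max}}$, so the corrections to the total yield matter only near or above the Schwinger field.

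We have treated the field as external, and as infinitely extended in $x^-$. Backreaction, radiation and finite length effects are not included. It would be interesting to learn how the interference seen in fields $E(x^0)$ is lost along the interpolating family of \cite{ITW}. That question lies beyond the leading semiclassical order at which the family has been studied.

\appendix
\section{Notation}\label{AppN}
We use $x^\pm=(x^0\pm x^3)/\sqrt2$, $D_\mu=\partial_\mu+ieA_\mu$, $e<0$ and $m>0$. Bold vectors are transverse and carry upper indices, so ${\sf p}.{\sf y}=p_-y^--\bp\cdot\mathbf y$. The projectors are $\Lambda^\pm=\frac12(1\pm\alpha^3)$, with $\alpha^i=\gamma^0\gamma^i$. The operator $Q$ exchanges their ranges and $H$ preserves them. Our Fourier convention is $\psi(v)=\int\frac{\ud k}{2\pi}e^{-ikv}\psi(k)$, and $2\pi\delta(k=0)=V^-$. Inside logarithms, $w$ and $1/v$ are measured in units of $m$.

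A factor $2^{1/4}$ is absorbed into $\psi$. The anticommutators of $\psi_+$ at equal $u$, and of $\psi_-$ at equal $v$, are then unit delta functions. For two solutions $\Psi$ and $\psi$ of (\ref{Dirac}), the transverse inner product obeys
\be\label{cons}
\partial_u(\Psi_+,\psi_+)+\partial_v(\Psi_-,\psi_-)=0\;.
\ee

\section{Solutions near a crossing}\label{AppS}
Fix a time of observation $u_*\le u_f$. Call $k$ regular if it is not $0$, $a(u_*)$ or a critical value of $a$ on $[0,u_*]$. The regular values form an open set, which has full measure by Sard's theorem. Let $K$ be a compact interval of regular values. Over $K$ the number $J$ is constant, the $u_j(k)$ are smooth, and $|a'(u_j)|$ is bounded away from zero. The curves $u_j(k)$ divide $[0,u_*]\times K$ into $J+1$ strips.

Let $\mathcal S\subset\mathcal H$ be the Schwartz functions in case (i), and the functions with all derivatives square integrable in case (ii). A {\it packet} is a solution of (\ref{Sch}) on one strip, extended by zero to the others. Its data, given at an interior time, are $\mathcal S$-valued, smooth in $k$ and supported inside $K$. Solutions which switch on or off at a crossing were noted in \cite{IL}. We use them in the way that one-sided modes are used at a gravitational horizon \cite{Unruh}.

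\subsection{Existence of the limits}
Put $\ell=\ln|w|$ and $\varphi=e^{-i\ell\lambda(u)}\psi_+$. Since $\lambda\,\partial_u\ell=-H/2w$, the pole in (\ref{Sch}) cancels, leaving
\be\label{R}\begin{split}
i\partial_u\varphi&=R\varphi\;,\\
R&=e^{-i\ell\lambda}\Phi\,e^{i\ell\lambda}+\int_0^\ell\!\ud z\;e^{-iz\lambda}\lambda'e^{iz\lambda}\;.
\end{split}\ee
We claim that, as $w\to0$ and in each seminorm of $\mathcal S$,
\be\label{est}
\varphi=O(1)\;,\qquad \partial_u\varphi,\;\partial_k\varphi=O(|\ell|^c)\;.
\ee
Here and below $c$ denotes some finite power. To see this, use $(w,k)$ as coordinates, in which $\partial_w\varphi=iR\varphi/a'$.

In case (i), $\lambda$ generates free or cyclotron motion. This flow and its parameter derivatives grow at most polynomially in $z$. Hence $R$ and $\partial_kR|_w$ are quadratic in $\bx$ and $\nabla$, with coefficients $O(|\ell|^c)$, which are integrable at $w=0$. The propagator of (\ref{R}) is fixed by an affine canonical transformation and a phase for each spin. These obey finite dimensional linear equations with integrable coefficients, so they and their $k$-derivatives have limits at $w=0$. They act smoothly on $\mathcal S$ \cite{Folland}, which gives (\ref{est}).

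In case (ii), $\|H^l\psi\|$ is equivalent to the Sobolev norm of order $2l$, and is preserved by $e^{iz\lambda}$. The singular term in (\ref{Sch}) commutes with $H^l$, so
\be
\big|\partial_u\|H^l\psi_+\|\big|\le\big\|\big(\partial_uH^l+i[\Phi,H^l]\big)\psi_+\big\|\;.
\ee
The operator on the right has order at most $2l$ and bounded coefficients. By Gronwall's inequality, the propagators of $\psi_+$ and $\varphi$ are bounded in every Sobolev norm, uniformly as $w\to0$. The operators $R$ and $\partial_kR|_w$ lose a fixed number of derivatives and are $O(|\ell|^c)$. Duhamel's formula then bounds $\partial_k\varphi|_w$, and (\ref{est}) follows.

As $|\ell|^c$ is integrable, the limits (\ref{limits}) exist and are continuously differentiable in $k$. The evolution (\ref{R}) preserves the norm, and can equally be started from $w=0$. The maps (\ref{Udef}) are therefore unitary.

\subsection{Behaviour at large $|v|$}
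Given a packet, define the distribution $\psi_-=\sqrt2\,Q^{-1}(i\partial_u-\Phi)\psi_+$. The first equation in (\ref{Dirac}) then holds by construction. The second is (\ref{Sch}) multiplied by $w$. It holds across the crossings because $w\psi_+$ is continuous there, so that no delta function arises. Let $\Psi_\pm(u,v)$ be the Fourier transforms of $\psi_\pm(u,k)$.

Consider one edge of the strip, with $\epsilon=\Sign w$ inside the strip and limit $\phi(k)$ on the edge. Subtract from $\psi_+$ the function
\be
S=\theta(\epsilon w)\,e^{-|w|}\,|w|^{i\lambda(u)}\,\phi\big(a(u)\big)\;.
\ee
By (\ref{est}) the difference is $O(|w||\ell|^c)$, and its $u$-derivative is $O(|\ell|^c)$. The same bound $O(|\ell|^c)$ holds for the derivative of $S$ at fixed $w$. Hence
\be
(i\partial_u-\Phi)\psi_+=-ia'\partial_kS+\rho\;,
\ee
where $\int\ud k\,\|\rho\|$ is bounded uniformly in $u$. By the Riemann-Lebesgue lemma, $\rho$ does not contribute as $|v|\to\infty$. The transform of the first term is
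\be
\frac{a'v}{2\pi}\,e^{-iav}\,\Gamma(1+i\lambda)\,(1+i\epsilon v)^{-1-i\lambda}\phi\;.
\ee
Using $2a'\lambda=Q^2$, we find as $v\to\pm\infty$
\be\label{asym1}
\Psi_-=\frac{\epsilon\,e^{-iav}}{2\pi}\,\frac{Q}{\sqrt2}\,\Gamma(i\lambda)\,|v|^{-i\lambda}e^{\pm\epsilon\pi\lambda/2}\phi+o(1)\;.
\ee
By dominated convergence the error also vanishes in $L^2(\ud u)$. At times when $a(u)\notin K$, only the $o(1)$ term is present.

Now add packets from the two sides of $u_j$, and drop the label $j$. We have $\epsilon=\sigma$ for $\phi^<$ and $\epsilon=-\sigma$ for $\phi^>$, while $t=e^{-\pi|\lambda|}$. The identity $|\Gamma(i\lambda)|^2=\pi/(\lambda\sinh\pi\lambda)$ gives
\be
\sigma\frac{Q}{\sqrt2}\,\Gamma(i\lambda)=\sqrt{2\pi|a'|}\;\Theta\,\frac{t^{1/2}}{r}\;,
\ee
where $\Theta$ is unitary and commutes with $H$. Thus (\ref{asym1}) becomes
\be\label{asym}
\Psi_-=\pm\sqrt{\frac{|a'|}{2\pi}}\,e^{-iav}|v|^{-i\lambda}\,\Theta\,\eta^{\out/\inn}\big(a(u)\big)+o(1)\;,
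\ee
for $v\to\pm\infty$, with
\be\label{eta}
r\eta^\out=\phi^<-t\phi^>\;,\qquad r\eta^\inn=\phi^>-t\phi^<\;.
\ee
Solving (\ref{eta}) for $\phi^>$ and $\eta^\out$ gives (\ref{split}). The flux of (\ref{asym}) through a surface of constant $v$ is $\int\frac{\ud k}{2\pi}\|\eta\|^2$, so the $\eta$ are correctly normalised. Since $r^2\ge1-q_*>0$, the relation between the $J+1$ strip amplitudes and the $J+1$ incoming amplitudes is bounded and invertible. Sums of packets are therefore dense in the space of incoming data.

\section{The quantum theory}\label{AppQ}
The field in the region $u>0$, $v>-L$ is determined by the free operators $\psi_+$ on $u=0$ and $\psi_-$ on $v=-L$. These two half-planes are spacelike separated, so the two sets of operators anticommute. A free field smeared over either null plane is a bounded operator, whose norm is the $L^2$ norm of the smearing function. Errors which are $o(1)$ in $L^2$ therefore drop out of all correlation functions.

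Let $\Psi$ be a sum of packets and $\psi$ the field operator. Integrate (\ref{cons}) over $0<u<u_*$, $|v|<L$. The operators on $v=\mp L$, smeared with (\ref{asym}), define $\hat\eta_j^{\inn/\out}$. As $L\to\infty$ we obtain
\be\begin{split}
&\int\!\frac{\ud k}{2\pi}\Big[(\phi_0^>,\hat\phi_0^>)+\sum_j(\eta_j^\inn,\hat\eta_j^\inn)\Big]\\
&\quad=\int\!\frac{\ud k}{2\pi}\Big[(\Psi_+,\psi_+)_{u_*}+\sum_j(\eta_j^\out,\hat\eta_j^\out)\Big]\;.
\end{split}\ee
This holds for a dense set of data, and the map from incoming to outgoing data is unitary. The operators thus obey the same relations (\ref{Udef}) and (\ref{split}) as the wavefunctions.

It remains to identify the state. On $u=0$, the free field annihilates electrons for $k>0$ and creates positrons for $k<0$. On a plane of constant $v$, the same role is played by the sign of the frequency $\Omega$ in $e^{-i\Omega u}$. We claim that, as $|v|\to\infty$, (\ref{asym}) contains only frequencies with the sign of $\sigma v$.

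Write (\ref{asym}) as $e^{-iav}|v|^{-i\lambda}g(u)$. The prefactor is unitary, so by density we may take $g$ smooth and $\mathcal S$-valued, with compact support on which $\sigma a'\ge\delta>0$. Then $\partial_u(|v|^{-i\lambda}g)=O(\ln^c|v|)$. For $\Omega$ of the opposite sign to $\sigma v$ we have $|\Omega-a'v|\ge|\Omega|+\delta|v|$. One integration by parts gives
\be
\Big\|\int\!\ud u\,e^{i(\Omega u-av)}|v|^{-i\lambda}g\Big\|\le\frac{\text{const}\times\ln^c|v|}{|\Omega|+\delta|v|}\;.
\ee
The squared norm carried by these frequencies is $O(|v|^{-1}\ln^{2c}|v|)$, which proves the claim.

In the limit, then, $\hat\eta_j^\inn$ annihilates electrons if $\sigma_j<0$ and creates positrons if $\sigma_j>0$. The assignment for $\hat\eta_j^\out$ is the opposite one. The incoming operators obey canonical anticommutation relations, and each of them, or its adjoint, annihilates the state. The state is therefore their Fock vacuum. In particular, the expectation values of the commutators are
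\be\label{incov}
\hat\phi_0^>:\ \Sign(k)\;,\qquad \hat\eta_j^\inn:\ -\sigma_j\;,
\ee
times the identity on $\mathcal H$ and $2\pi\delta(k-k')$. All cross terms vanish.

\section{Calculating the DHW function}\label{AppW}
\subsection{The recursion}
Let $W_j^<$, $W_j^>$ and $W_j^\out$ be the expectation values of the commutators of $\hat\phi_j^<$, $\hat\phi_j^>$ and $\hat\eta_j^\out$. As in (\ref{ndef}), we set
\be\begin{split}
W_j^<&=\sigma_j(1-2\bar n_j)\;,\qquad W_j^>=-\sigma_j(1-2n_j)\;,\\
W_j^\out&=\sigma_j(1-2n_j^\out)\;.
\end{split}\ee
The operator $\hat\phi_j^<$ is built from $\hat\phi_0^>$ and the $\hat\eta_l^\inn$ with $l<j$. It is therefore uncorrelated with $\hat\eta_j^\inn$, and (\ref{split}) and (\ref{incov}) give
\be\begin{split}
W_j^>&=t_jW_j^<t_j-\sigma_jr_j^2=-\sigma_j\big[1-2t_j(1-\bar n_j)t_j\big]\;,\\
W_j^\out&=r_jW_j^<r_j-\sigma_jt_j^2=\sigma_j\big[1-2(P_j+r_j\bar n_jr_j)\big]\;.
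\end{split}\ee
Between crossings $W_j^<=U_jW_{j-1}^>U_j^\dagger$, with $\sigma_j=-\sigma_{j-1}$. Initially $\sigma_1=\Sign(k)$, so $\bar n_1=0$. This proves (\ref{result}), (\ref{rec}) and (\ref{nout}).

\subsection{Probabilities}
In a homogeneous field, (\ref{split}) mixes just two fermionic modes and conserves their total Dirac sea occupation. Take $\sigma_j>0$, so that the incoming mode $\eta_j^\inn$ is a filled sea state. If an electron is present in $\phi_j^<$, both modes are filled, and they remain so. The electron escapes and no positron is left. If no electron is present, the single fermion passes to $\eta_j^\out$ with probability $t_j^2$, leaving a hole in $\phi_j^>$. Otherwise it passes to $\phi_j^>$ and nothing is created. The case $\sigma_j<0$ follows by exchanging particles and holes. The escaping occupations $X_{j-1}+X_j$ determine all the $X_j$, so different histories end in orthogonal states. This proves (\ref{Markov}).

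For general fields, let $S_{++}$ be the block of the $S$-matrix which connects incoming to outgoing electron channels at fixed $k$. The outgoing electrons have density matrix $1-S_{++}S_{++}^\dagger$. The state is Gaussian, so the probability of finding no electrons is $\det S_{++}S_{++}^\dagger$. By charge conservation there are then no positrons either.

Each strip with $w>0$ has one incoming electron channel, at its start, and one outgoing electron channel, at its end. Order the channels by their strips. Causality then makes $S_{++}$ block triangular, with diagonal blocks $r_{j+1}U_{j+1}r_j$. A factor of $r$ is absent where the strip ends on $u=0$ or $u=u_*$. In a box, the off-diagonal blocks and the $1-r_j$ are trace class. Every crossing borders exactly one such strip, so
\be
\det S_{++}S_{++}^\dagger=\prod_{j=1}^J\det(1-P_j)\;.
\ee
Summing the logarithm over $k$ gives (\ref{vac}).

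\subsection{Phase space}
In case (i) the Wigner transform (\ref{defn}) is the Weyl symbol, written in terms of the kinetic momentum. Quadratic Hamiltonians transport Weyl symbols along the classical flow \cite{Folland}. Multiplication of an operator by $\pi^i$, from the left or right, acts on its symbol as $p^i\mp\frac i2\mathcal D_i$. Left and right multiplication commute, and
\be
\big(\bp-\tfrac i2\mathcal D\big)^2+\big(\bp+\tfrac i2\mathcal D\big)^2=2\bp^2-\tfrac12\mathcal D^2\;.
\ee
Inserting $t_j=e^{-\beta_jH/2}$ into (\ref{rec}) now gives (\ref{kin}).

For the field (\ref{beam}), the position near a crossing diverges as $-(\bp_j/a')\ln|w|$. Let $\bx_j$ be its finite part. The operator $U_2$ implements the affine canonical map $(\bx_1,\bp_1)\to(\bx_2,\bp_2)$. By the definition of $y$ we have $\partial\bp_2/\partial\bx_1=C$, and so, the map being canonical, $\partial\bp_1/\partial\bx_2=-C$. The symbol of $\bar n_2$ is $e^{-\beta_1(m^2+\bp_1^2)}$, which is Gaussian in $\bx_2$. In two dimensions
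\be
e^{\frac14\beta_2\nabla^2}e^{-\beta_1C^2\bx^2}=\kappa^{-1}e^{-\beta_1C^2\bx^2/\kappa}\;,
\ee
and (\ref{kin}) gives (\ref{nbeam}). Finally, $\ud^2\bx_2\,\ud^2\bp_2=C^{-2}\ud^2\bp_1\,\ud^2\bp_2$. Including both spins,
\be
\Tr(P_2\bar n_2)=\frac{2\,q(u_1)\,q(u_2)}{(2\pi)^2C^2}\,\frac{\pi}{\beta_1}\,\frac{\pi}{\beta_2}\;,
\ee
which is (\ref{deficit}).

\end{document}
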